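\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\def\O{{\mathcal O}}
\def\J{{\mathcal J}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\K{{\mathcal K}}
\def\Ab{{\mathcal A}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\D{{\mathbb D}}
\def\B{{\mathbb B}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\fG{{\mathfrak G}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dlog}{dlog}

\title{Srinivas' problem over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
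\subjclass[2020]{13C20, 14B05, 14C22, 14G15}

\begin{document}

\begin{abstract}
Let $A$ be a normal geometric local domain over a field, smooth in codimension one. We show that every finitely generated subgroup of $\Cl A$ containing the canonical class is the class group of a geometric local ring with the same completion. For isolated singularities over finite fields and number fields this answers Srinivas' question on the possible class groups completely. For surfaces over a finite field the proof uses the reciprocity law for torsors under a Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

A local domain is \emph{geometric} over a field $k$ if it is a localization of a finitely generated $k$-algebra. If such a ring $A$ is normal, so is its completion $B$, and $\Cl A$ embeds in $\Cl B$. A \emph{model} of $B$ is a geometric local $k$-subalgebra of $B$ whose completion is $B$. The class group of every model contains the canonical class $\omega$. For $k=\C$, Srinivas \cite[\S3]{Sr} raised the following.

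\begin{prob}{\em
\begin{enumerate}[(a)]
\item Which subgroups of $\Cl B$ are class groups of models?
\item Does some model have class group $\langle\omega\rangle$?
\end{enumerate}}
\end{prob}

Part (b) was settled by Parameswaran and Srinivas for isolated complete intersections \cite{PS}, and by Parameswaran and van Straten for normal surfaces \cite{PvS}. Brevik and Nollet settled it for hypersurfaces \cite{BN1} and for complete intersections of dimension at least three \cite{BN2}. On part (a), they proved that every subgroup occurs for a rational double point, and asked whether every finitely generated subgroup containing $\omega$ occurs in general \cite{BN1}. They later realized every finitely generated subgroup of $\Cl A$ when $A$ is a hypersurface or a complete intersection of dimension at least three \cite{BN3}. All of this work is over $\C$. We remove the restrictions on the singularity and on the field.

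\begin{thm}\label{main}
Let $A$ be a normal geometric local domain over a field $k$, with completion $B$. If $k$ is imperfect, assume that $A$ is smooth over $k$ in codimension one. Then every finitely generated subgroup $H\subset\Cl A$ containing $\omega$ is the class group of a model of $B$.
\end{thm}

\begin{cor}\label{isolated}
Suppose moreover that the singularity is isolated. Then every finitely generated subgroup of $\Cl B$ containing $\omega$ is the class group of a model. If $k$ is finitely generated over its prime field, no other subgroup occurs.
\end{cor}

Thus (b) has a positive answer over every perfect field. Every subgroup occurs for every rational double point, even over $\F_2$. We do not treat infinitely generated subgroups or mixed characteristic. For a non-isolated singularity we do not decide which classes of $B$ come from some model.

The main difficulty is with surfaces over a finite field. The papers above pass to a very general member of a linear system, and over a finite field there need be none. Moreover Ji's Noether--Lefschetz theorem in characteristic $p$ holds only up to torsion and excludes $\overline\F_p$ \cite{Ji}. We first prove an integral Lefschetz theorem over all infinite fields. It gives a good surface over a large extension of our finite field. Duality expresses the smallness of its class group by the existence of a torsor which is nontrivial at only one place. We then transport this torsor to a surface over the original field, where reciprocity bounds the local class group.

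Perturbing equations without changing the completion is the method of \cite{PvS,BN1,BN3}, and rests on Tougeron's lemma \cite{To}. The monodromy computation follows Katz's use of Larsen's alternative \cite{Ka2}. Approximating local divisors inside a complete linear system is a standard device in the arithmetic of zero-cycles; see \cite{CT}.

Section 2 constructs models and Section 3 proves the Lefschetz theorem. Section 4 proves Theorem \ref{main} except for surfaces over finite fields, which occupy Section 5. We write $X_g$ for the locus $g\ne0$ in $X$. The prime $\ell$ differs from the characteristic, and $\ell$-adic cohomology is geometric. We use that Hilbert sets over a global field satisfy weak approximation \cite{FJ}.

\section{Perturbing the equations of a local ring}

\begin{lem}\label{newton}
Let $(R,\varpi R)$ be a henselian pair and $\xi\in R^N$ a zero of polynomials $f=(f_1,\dots,f_c)$ over $R$. Suppose that $\varpi^a$, $a\ge1$, lies in the ideal of $c\times c$ minors of $df(\xi)$. Let $F=\psi f+\phi$, where the matrix $\psi(\xi)$ is invertible and $\phi(\xi+\varpi^2y)\in\varpi^{2a+2}R[y]^c$. Then $F$ has a zero congruent to $\xi$ modulo $\varpi^2$.
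\end{lem}

\begin{proof}
Choose a matrix $\Theta$ with $df(\xi)\Theta=\varpi^aI$. By Taylor's formula, $F(\xi+\varpi^{a+1}\Theta y)=\varpi^{2a+1}\Psi(y)$ with $\Psi(y)\equiv\psi(\xi)y \pmod\varpi$. Apply Hensel's lemma to $\Psi$.
\end{proof}

We treat two situations together. Either $O$ is an infinite field and $t=1$, or $O=k[t]_{(t)}$ with $k$ finite. Let $K$ be the fraction field of $O$. Let $\V\subset\P^N_O$ be an integral closed subscheme whose generic fibre $V$ is geometrically integral of dimension $n=N-c\geq1$, with $c\ge1$. Let $A=\O_{\V,v}$, where $x_0(v)\ne0$. We assume that $A$ is normal of dimension at least two, that $A[1/t]$ is smooth over $K$ in codimension one, and, in the second situation, that $tA$ is prime. Thus $\Cl A=\Cl A[1/t]$. Fix $H$ as in Theorem \ref{main}. Forms are viewed as functions by setting $x_0=1$.

\begin{lem}\label{fg}
There are forms $f_1,\dots,f_c$ vanishing on $V$ and a form $g$ divisible by $x_0$, with coefficients in $O$, such that:
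\begin{enumerate}[(a)]
\item $\{f=g=0\}\subset\P^N_K$ has dimension less than $n$;
\item $df$ has rank $c$ along $V_g$;
\item $\varpi=tg$ vanishes at $v$, and the classes of the minimal primes of $\varpi A$ generate $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V^\circ$ be the smooth locus. A general member of a very ample system on an open subset of $V^\circ$ is a prime divisor. This is Bertini's theorem if $n\ge2$. If $n=1$, then $K=k(t)$, and ``general'' will include membership in a suitable Hilbert set. Hence there are prime divisors $D_j$ whose classes generate $H$.

Choose $f_1,\dots,f_c$ successively, general of large degree in the ideal of $V$. The conormal bundle of $V^\circ$ has rank $c$, so $f_1,\dots,f_{c-1}$ are independent in it outside codimension two. There the quotient is a line bundle on which the possible $f_c$ form a very ample system. So $df_1\wedge\dots\wedge df_c$ vanishes simply along a prime divisor $\Gamma$. Its class in $\Cl A$ is $-\omega$ by adjunction.

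Let $\Sigma$ be the closure of the union of $V\setminus V^\circ$, $\Gamma$, the $D_j$ and, if $t=1$, the point $v$. Put $g=x_0g_1$, with $g_1$ general of large degree vanishing on $\Sigma$. Then (a) and (b) hold. Near $v$, the divisor of $g$ on $V$ is supported on $\Gamma$, the $D_j$, and one further prime divisor of multiplicity one. The class of the latter therefore lies in $H$.
\end{proof}

By (b), some power $\varpi^{a_0}$, $a_0\ge1$, lies in the ideal of maximal minors of $df$ in $A$. Put $\mu=2a_0+2$. We consider homogeneous systems
\begin{equation}\label{system}
F=\psi f+g^\mu\phi ,
\end{equation}
where $\psi$ is a $c\times c$ matrix of forms. Call $(\psi,\phi)$ \emph{admissible} if its coefficients lie in $O$, $t^\mu$ divides $\phi$, and $\det\psi(v)\ne0$. Let $X\subset\P^N_K$ be the zero scheme of $F$.

\begin{prop}\label{model}
Suppose that $(\psi,\phi)$ is admissible and $X_g$ is normal and integral of dimension $n$. Then $B$ has a model $A'$ which is a local ring, at a point over $v$, of the normalized closure of $X_g$ in $\A^N_O$. The minimal primes of $\varpi A'$ and of $\varpi A$ correspond bijectively, and corresponding primes have the same extension to $B$. If $\Cl X_g=0$, then $\Cl A'=H$.
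\end{prop}

\begin{proof}
Let $R\subset B$ be the $\varpi$-adic completion of $A$; it is normal. Lemma \ref{newton} gives an $O$-algebra map $\theta:O[x]\to R$ which kills $F$ and satisfies $\theta(x_i)\equiv x_i\pmod{\varpi^2}$. In particular $\theta(\varpi)$ is a unit times $\varpi$.

Let $A_0$ be the image of $\theta$, localized at the prime below the maximal ideal of $R$. It has the same residue field as $R$, and by Nakayama's lemma its maximal ideal generates that of $R$. So $\widehat A_0\to B$ is onto and $\dim A_0\ge\dim A$. By the dimension formula, $A_0$ has transcendence degree at least $n$ over $O$. Its fraction field is therefore $K(X_g)$, and $\dim A_0=\dim A$.

The normalization of $A_0$ lies in $R$; let $A'$ be its corresponding localization. The surjection $\widehat{A'}\to B$ is bijective, because $\widehat{A'}$ is a domain of the same dimension as $B$. The map $A'/\varpi A'\to R/\varpi R=A/\varpi A$ is injective by faithful flatness. It is surjective because it is local and its image contains that of $O[x]$. This gives the correspondence of primes.

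Finally $A'[1/\varpi]$ is a localization of $\O(X_g)$. If $\Cl X_g=0$, then $\Cl A'$ is generated by the minimal primes of $\varpi A'$.
\end{proof}

Apart from its last sentence, the proposition remains valid, with the same proof, after an \'etale local extension of $O$ with trivial residue extension.

\section{Factorial complete intersections}

Let $M$ be a product of projective spaces of dimension $n+c$, with $n\ge2$ and $c\ge1$. Degrees are multidegrees, compared componentwise. For forms $F=(F_1,\dots,F_c)$ with zero scheme $X$, let $\J(F)\subset\O_M$ be generated locally by $F$ and the $c\times c$ minors of $dF$. Call a form $G$ a \emph{boundary} for $F$ if:
\begin{itemize}
\item $G$ is divisible by the coordinate $x_0$ of each factor;
\item $X\cap\{G=0\}$ has dimension less than $n$, and $G\in\J(F)$ at each of its points.
\end{itemize}

\begin{thm}\label{lef}
There is a constant $\lambda$, depending only on the dimensions of the factors of $M$, with the following property. Let $k$ be infinite, let $G$ be a boundary for $F$, and suppose $\deg F_i\ge\lambda\deg G$ for all $i$. Then there is $F'\equiv F\pmod{G^4}$ such that $X'_G$ is normal and geometrically integral of dimension $n$, with $\Cl X'_G=0$.

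If $k$ is a rational function field in $t$ over a finite field, $F'$ can be taken $t$-adically arbitrarily close to $F$. If $k\subset\overline\F_p$ and $n=2$, the smooth projective models of $X'_G$ can be taken to satisfy Tate's conjecture.
\end{thm}

The constant $\lambda$ is enlarged finitely many times below. Let $S$ be the affine space of systems $F+G^4\phi$, and $\X\to S$ the family of their zero schemes. By Nakayama's lemma, $G$ is a boundary for every member. Put $Z=M_G\subset\A^{n+c}$ and $X_s^\circ=X_s\cap Z$. Let $U\subset S$ be a dense open set over which $\X_G$ is smooth.

The group $H_c^{2n+2c-2}(Z)$ is a quotient of $H_c^{2n+2c-3}$ of a hypersurface in $\A^{n+c}$. By duality and \cite{De},
\begin{equation}\label{weights}
H^2(Z,\Q_\ell)\text{ has weights at least }3.
\end{equation}

\subsection{Torsion}

\begin{lem}\label{acyclic}
Along $G=0$, the pair $(\X,\X_G)$ is \'etale locally a product over $S$. For all $\ell$ and $m$, the groups $H^i_c(X_s^\circ,\Z/\ell^m)$ form lisse sheaves on $U$. For $s\in U$, the restriction $H^i(Z,\Z/\ell^m)\to H^i(X_s^\circ,\Z/\ell^m)$ is bijective for $i<n$ and injective for $i=n$.
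\end{lem}

\begin{proof}
Take the strict henselizations of $\X$ and of $X\times S$ at a point where $G=0$. Lemma \ref{newton}, with $\varpi=G$ and $a=1$, gives $S$-homomorphisms in both directions which move the coordinates by multiples of $G^2$. Both are surjective on completions. Hence they are isomorphisms, and they preserve the ideal $(G)$. It follows that the extension by zero of $\Z/\ell^m$ from $\X_G$ is locally acyclic over $U$. Since $\X\to S$ is proper, the sheaves are lisse.

At the geometric generic point of $S$, the last claim is Deligne's weak Lefschetz theorem for a generic hyperplane section of a smooth quasi-projective variety \cite{Ka1}, applied $c$ times. The dual Gysin maps $H^i_c(X_s^\circ)\to H^{i+2c}_c(Z)(c)$ are maps of lisse sheaves, so the claim holds throughout $U$.
\end{proof}

In particular $X_s$ is a geometrically integral complete intersection for $s\in U$.

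\begin{lem}\label{plog}
Let $\operatorname{char}k=p>0$. After shrinking $U$, the following holds for $s\in U(k)$, over the separable closure of $k$. A rational function $w$ on $X_s^\circ$ whose divisor is divisible by $p$ is a $p$-th power times the restriction of a unit on $Z$.
\end{lem}

\begin{proof}
We may assume that $k$ is separably closed with a finite $p$-basis. Differentials are taken over $\F_p$. Write $X=X_s$ and $\eta=\dlog w$.

\emph{The poles of $\eta$ are bounded.} Let $R$ be a local ring of $X$ and $R'$ its normalization. The Jacobian ideal lies in the conductor \cite{LS}, so $GR'\subset R$. If $\delta$ is a derivation of $R$, then $G\delta$ preserves $R'$, since $G\delta(b)=\delta(Gb)-b\delta(G)$. Checking at the height one primes of $R'$ gives $G^2\eta(\delta)\in R'$. Hence $G^3\eta(\delta)\in R$.

Let $\Delta\ne0$ be a maximal minor of the Jacobian matrix. The differentials of the remaining coordinates and of the $p$-basis span a free submodule of $\Omega_R$ containing $\Delta\Omega_R$. The dual derivations, multiplied by $\Delta$, preserve $R$. So $\Delta G^3\eta$ lifts to $\Omega_R$, and $\Delta$ kills the torsion of $\Omega_R$. Therefore $G^4\eta$ lifts locally, and $G^5\eta$ lifts to a global section of $\Omega_X(e)$, where $e=5\deg G$.

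\emph{The form $\eta$ extends.} The sheaves $\O_M(-r)$ and $\Omega_M(-r)$ have cohomology only in top degree when all components of $r$ are positive. Since $n\ge2$, the Koszul resolution shows that $H^1(\O_X(e-\deg F_i))=0$ and that $H^0(\Omega_M(e))\to H^0(\Omega_M(e)|_X)$ is onto. By the conormal sequence, $\eta$ is the restriction of a form $\beta$ on $M$ with poles bounded by $G^5$.

\emph{The extension is logarithmic.} We claim that for general $s$, no nonzero $j$-form, $j\le2$, with poles bounded by $G^6$ restricts to zero on $X_s^\circ$. Filtering by the differentials of the $p$-basis reduces this to forms relative to $k$. For these the condition is open in $s$, so one example over $\bar k$ suffices. For each set of at most two coordinate directions choose a general grid in $Z$, large enough to detect the numerators of the coefficients. Require $X_s$ to pass smoothly through the grid, tangent to a coordinate $n$-plane containing these directions. Hermite interpolation achieves this in degree bounded by a constant times $\deg G$. This proves the claim.

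It follows that $d\beta=0$. The Cartier operator $\mathsf C$ commutes with restriction and does not increase pole orders, so also $\mathsf C\beta=\beta$. By Cartier's theorem, $\beta=\dlog u$ for a rational function $u$ on $M$. Since $\beta$ is regular on $Z$ and $\O(Z)$ is factorial, we may take $u$ to be a unit on $Z$. Then $\dlog(w/u)=0$ on $X$, so $w/u$ is a $p$-th power.
\end{proof}

A \emph{Tate class} is an element of $H^2(X_s^\circ,\Q_\ell(1))$ fixed by an open subgroup of the Galois group of a finitely generated field of definition.

\begin{lem}\label{criterion}
If $s\in U(k)$ and $X_s^\circ$ has no nonzero Tate class, then $\Pic X_s^\circ=0$.
\end{lem}

\begin{proof}
Work first over the separable closure. Lemmas \ref{acyclic} and \ref{plog} and the Kummer sequence show that $\Pic X_s^\circ$ is torsion free. They also show that the finitely generated group $\O(X_s^\circ)^*/\O(Z)^*$ is divisible, hence zero. Restriction of units is injective, by injectivity on $H^1$.

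Over $\bar k$, the group $\Pic X_s^\circ$ is an extension of a finitely generated group by a quotient of an abelian variety by a finitely generated subgroup. It has no $\ell$-torsion, so the abelian variety is zero. Divisor classes are Tate classes, so the group is finite. Over the separable closure the group is therefore torsion, and so zero. Finally, Galois descent gives $\Pic X_s^\circ=H^1(k,\O(Z_{k^{\rm sep}})^*)\subset\Pic Z=0$.
\end{proof}

For $n\ge3$, Lemma \ref{acyclic} and \eqref{weights} exclude Tate classes, and Theorem \ref{lef} follows.

\subsection{Monodromy}

Let $n=2$, and suppose for now that the family is defined over a finite field. Let $\mathcal W$ be the weight zero quotient of the lisse sheaf $H^2_c(X_s^\circ,\overline\Q_\ell(1))$. Its dual is the part of lowest weight in $H^2(X_s^\circ,\overline\Q_\ell(1))$, and contains all Tate classes. The cup product induces an invariant symmetric form on $\mathcal W$.

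Prescribing $2$-jets and using Bertini's theorem, we find members $s_0$ such that $X_{s_0}^\circ$ has exactly $m$ ordinary double points and is otherwise smooth, for any $m\le9$. Restrict the family to a general line through $s_0$, with geometric generic point $\eta$. By Lemma \ref{acyclic} there are no vanishing cycles along $G=0$. The Picard--Lefschetz formula \cite[XV]{SGA7} shows that $H^i_c$ is unchanged for $i\ne2$, and that
\begin{equation}\label{PL}
H^2_c(X_\eta^\circ)(1)=H^2_c(X_{s_0}^\circ)(1)\oplus\langle\delta_1,\dots,\delta_m\rangle .
\end{equation}
Here the $\delta_i$ are orthogonal, of square $-2$ and weight zero. Inertia fixes the first summand and acts on each $\delta_i$ by a nontrivial quadratic character. This includes characteristic two: the total space over the line is regular at the double points, so the character is that of a separable Eisenstein quadratic equation. Thus $\rho=\operatorname{rank}\mathcal W$ is at least $9$, and the monodromy contains a reflection.

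\begin{lem}\label{monodromy}
The Zariski closure $\fG$ of the geometric monodromy of $\mathcal W$ is the full orthogonal group ${\rm O}(\rho)$.
\end{lem}

\begin{proof}
For random $s\in S(\F_q)$, the number $\#X_s^\circ(\F_q)$ is a sum of indicator variables indexed by $Z(\F_q)$, any four of which are independent. Its mean is $q^{-c}\#Z(\F_q)$ and its variance is $\sigma^2\sim q^2$. Its fourth central moment is at most $3\sigma^4+\sigma^2$. For $s\in U(\F_q)$, the trace formula, the Gysin isomorphisms in degrees $3$ and $4$, and \eqref{weights} give
\[
\#X_s^\circ(\F_q)-q^{-c}\#Z(\F_q)=q\operatorname{Tr}({\rm Frob}_s\mid\mathcal W)+O(q^{1/2}).
\]
By Deligne's theorems \cite{De}, $\fG$ is reductive and $\dim\operatorname{End}_\fG(\mathcal W\otimes\mathcal W)$ is the upper limit of the mean of $|\operatorname{Tr}|^4$ as $q$ grows. So this dimension is at most $3$. Hence $\mathcal W$ is irreducible, its form is nondegenerate, and both $\Lambda^2\mathcal W$ and the traceless part of $\Sym^2\mathcal W$ are irreducible. The Lie algebra of $\fG$ lies in $\Lambda^2\mathcal W$. Since $\fG$ contains a reflection, it is either ${\rm O}(\rho)$ or finite.

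Suppose $\fG$ is finite. Its reflections generate a normal real reflection subgroup without fixed vectors. This subgroup is irreducible, since otherwise the quadratic forms of its components would span a forbidden invariant subspace of $\Sym^2\mathcal W$. As $\rho\ge9$, it has type $A$, $B$ or $D$. Its normalizer then preserves the span of the squares of the standard coordinates, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lef} for $n=2$]
Suppose first that $k\not\subset\overline\F_p$. Define the family over an infinite finitely generated field $k_0\subset k$. The image $\Pi$ of $\pi_1(U_{k_0})$ on $H^2(X_s^\circ,\Q_\ell(1))$ is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. Hence the Galois group of $k_0$ surjects onto $\Pi$ for all $s$ in a Hilbert set \cite[\S10.6]{Se}. Spread out and reduce at a general closed point of a model of $k_0$. The group $\Pi$ contains the monodromy of the reduced family, so by Lemma \ref{monodromy} no nonzero vector has finite orbit. Now apply Lemma \ref{criterion}.

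Next let $k\subset\overline\F_p$, and suppose that $\rho$ is even. The roots of unity that can be eigenvalues of the arithmetic monodromy have order dividing some $m$. Each coset of the geometric monodromy is Zariski dense in ${\rm O}(\rho)$. It therefore meets the open set $\det(\gamma^m-1)\ne0$. By compactness and the Chebotarev theorem, $U$ has a point with Frobenius in this set over every sufficiently large finite field. Some such field lies in $k$. There are no Tate classes at this point, so Lemma \ref{criterion} applies. On a smooth projective model all Tate classes are supported on the complement of $X_s^\circ$, which gives Tate's conjecture.

Finally suppose that $\rho$ is odd. Choose $z\in Z(k)$ and a general form $h$ of degree $(1,\dots,1)$ vanishing at $z$. Choose $F_*\in S(k)$ general subject to a $2$-jet which makes $z$ an ordinary double point of its zero scheme $X_*$. Then $X_*^\circ$ is smooth elsewhere and meets $\{h=0\}$ in a geometrically integral curve. The Jacobian ideal of an ordinary double point contains the square of the maximal ideal, in every characteristic. So $Gh^2$ is a boundary for $F_*$, of degree at most $3\deg G$.

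Let $e_j$ denote the alternating sum of the dimensions of the weight $j$ parts of $H^*_c$. The Gysin isomorphisms and \eqref{weights} give
\[
\rho=e_2(X_s^\circ)-e_{2c+2}(Z).
\]
By \eqref{PL}, $e_2(X_*^\circ)=e_2(X_s^\circ)-1$; weights are preserved because the sheaves become lisse at $s_0$ on a finite cover of the line \cite[\S1.8]{De}. Removing $\{h=0\}$ lowers both $e_2(X_*^\circ)$ and $e_{2c+2}(Z)$ by one. So the family attached to $(F_*,Gh^2)$ has even rank $\rho-1$. The previous case gives a member with $\Pic X'_{Gh}=0$. It agrees with $X_*$ modulo $h^8$, so $X'_G$ is normal and $h$ defines a prime divisor on it. Hence $\Cl X'_G=0$.
\end{proof}

\section{Class groups of models}

To apply Theorem \ref{lef} we need boundaries whose degree stays fixed as that of $F$ grows.

\begin{lem}\label{uniform}
Let $f,g$ be forms on $M$ with $\dim\{f=g=0\}<n$, and fix $\mu$.
\begin{enumerate}[(a)]
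\item There is $a\ge\mu$ such that, in all large degrees, the general system \eqref{system} has $g^a\in\J(F)$ and $\dim(X\cap\{g=0\})<n$.
\item Let $M=\P^N\times\P^1$. Fix large degrees along $\P^N$, a pair $\gamma$ with coefficients in $k[t]$, and $\nu\geq1$. There is $a'\ge\nu$ such that, in all large degrees along $\P^1$, the general system with $(\psi,\phi)\equiv\gamma\pmod{t^\nu}$ has $g^at^{a'}\in\J(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On each standard chart, $\J(F)$ depends only on the point and on the $1$-jets of $\psi$ and $\phi$. So the universal scheme defined by $\J(F)$ is the pullback of a fixed subscheme of the product of the chart with a space of jets. In large degree the evaluation of jets is a smooth map. Hence the nilpotency index of the nilradical is bounded by some $a$ independent of the degree. The same bound holds on the generic fibre.

Outside $\{f=g=0\}$ the linear system is very ample. By Bertini's theorem the dimension claim holds, and $g$ is nilpotent modulo $\J(F)$ for generic $F$. So $g^a\in\J(F)$ for generic $F$, hence for general $F$.

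(b) Away from $t=0$ the jets are still arbitrary, so $g^a\in\J(F)$ there. Near $t=0$ write $(\psi,\phi)=\gamma+t^\nu(\psi',\phi')$. The universal scheme is a smooth pullback of a fixed scheme in the jets of $(\psi',\phi')$. Choose $a'$ so that $t^{a'}$ kills the $t$-power torsion of the latter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, first part]
We may assume that $\dim A\ge2$. Replace $k$ by its algebraic closure in $A$.

Suppose first that we are in the setting of Section 2 with $n\ge2$. By Lemma \ref{uniform}(a), a general admissible system of large degree has the boundary $G=g^a$, with $\deg F_i\ge\lambda\deg G$. Theorem \ref{lef} over $K$ gives an admissible system with $\Cl X_g=0$. Proposition \ref{model} then gives the required model. This settles the case of infinite $k$.

Let $k$ be finite, and write $A=\O_{\overline V,v}$ with $\overline V$ normal and projective. We use the Bertini theorems over finite fields: a positive density of hypersurfaces satisfy given conditions on a finite subscheme and meet the rest of the smooth locus transversally \cite{Po}, and density one of them give geometrically irreducible sections \cite{CP}. Choose forms $t_1,t_2$ of the same large degree which define distinct geometrically integral divisors, such that:
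\begin{itemize}
\item $t_2$ vanishes neither at $v$ nor on any component of $\operatorname{Sing}\overline V$, and its divisor is smooth outside $\operatorname{Sing}\overline V$;
\item both forms vanish at two smooth closed points $b_1,b_2$ of coprime degrees;
\item if $v$ is closed, then $t_1(v)=0$; otherwise $t=t_1/t_2$ is nonconstant on the closure of $v$.
\end{itemize}
The generic member $V$ of the pencil $t_1=t\,t_2$ is geometrically integral and smooth in codimension one, since the member $t_2=0$ is. If $v$ is not closed, $A$ is geometric over the infinite field $k(t)$, and we are done. If $v$ is closed, we are in the second situation of Section 2 with $n=\dim A-1$. Only the case $n=1$ remains.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isolated}, given Theorem \ref{main}]
By Elkik's theorem \cite{El}, a vector bundle on the punctured spectrum of $B$ comes from the henselization of $A$. So a finitely generated subgroup of $\Cl B$ lies in the class group of an \'etale neighbourhood of $A$ with the same residue field. Apply Theorem \ref{main} to this neighbourhood. Over a finitely generated field, the class group of a normal variety is finitely generated \cite{Kah}.
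\end{proof}

\section{Surface singularities over finite fields}

\subsection{Moving a torsor}

In this subsection $K$ is any global function field, $L$ is its completion at a place $\fp$ with uniformizer $t$, and $\D=\Spec L\langle x\rangle$ is the closed unit disc. We use the implicit function theorem in the following form \cite[\S5.4]{GR}: on points with values in $L$ or $L\langle x\rangle$, a smooth morphism of smooth quasi-projective schemes is open, and an \'etale one is a local homeomorphism.

Let $\Ab$ be an abelian scheme over a $K$-variety $P$. Let $\alpha$ be a class in $H^1(-,\Ab)$ over a disc or polydisc in $P_L$. Let $E/K$ be finite and separable, let $\fP$ be a place over $\fp$, and let $s\in P(E)$ lie $\fP$-adically in that polydisc. We say that $\alpha$ is \emph{realized at} $(E,\fP,s)$ if some class in $H^1(E,\Ab_s)$ equals $\alpha(s)$ at $\fP$ and vanishes at all other places.

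Fix a finite separable extension $L'/L$, and an integral $\beta\in L'$ of nonzero trace. Hensel's lemma applied to ${\rm N}(1+w\beta)$ gives $\nu\geq1$ such that every element of $1+t^\nu\O_L\langle x,x^{-1}\rangle$ is the norm of a unit of $L'\langle x,x^{-1}\rangle$. The same $\nu$ works after an unramified extension of $L$.

Call a generator $\xi$ of $E/K$ \emph{small} if $|\xi|\le|t|^\nu$ at $\fP$ and $|\xi|>1$ at the other places over $\fp$. Its minimal polynomial over $K$ is then a unit of $L\langle x\rangle$ times its minimal polynomial $m_\xi$ over $L$. Consequently:
\begin{equation}\label{dense}
\begin{gathered}
\text{a series }q\in L\langle x\rangle\text{ with }q(\xi)\in E\text{ is a limit of}\\
\text{polynomials over }K\text{ with the same value at }\xi .
\end{gathered}
\end{equation}

\begin{prop}\label{move}
Let $P\subset\A^1_K$ be an open set containing $\D$, and let $\alpha\in H^1(\D,\Ab)$ become trivial over $L'$. Suppose that $\alpha$ is realized at $(E,\fP,\xi)$, where $\xi$ is small and $r=[E_\fP:L]\equiv1\pmod{[L':L]}$. Then $\alpha$ is realized at triples $(E',\fP',\xi')$ with $E'_{\fP'}=L$ and $\xi'$ arbitrarily close to $0$.
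\end{prop}

\begin{proof}
\emph{Step 1: a disc through a global point.}
Let $\alpha_E$ be the global class. For a suitable $m$, lift $\alpha$ and $\alpha_E$ to flat cohomology with coefficients in $\Ab[m]$. Over $E_\fP$ the lifts differ by the Kummer class of some $z\in\Ab(E_\fP)$. Replacing $m$ by $mm'$ replaces $z$ by $m'z$. Since $\Ab(E_\fP)$ is profinite, we may assume that $z$ is as close to $0$ as we like. It then extends to a section over $\D$, by the implicit function theorem. Subtracting the Kummer class of this section makes the lifts agree.

Embed $\Ab[m]$ in some $\GL_e$ over $P$. The quotient $W=\GL_e/\Ab[m]$ is smooth and affine over $P$. It carries a tautological $\Ab[m]$-torsor; let $Y\to W$ be the associated $\Ab$-torsor, which is smooth and projective. As $L\langle x\rangle$ is a principal ideal domain, our lifts come from a section $\sigma:\D\to W$ and a point $y\in W(E)$ over $\xi$. Moreover $\sigma(\xi)=uy$ with $u\in\GL_e(E_\fP)$. Moving $y$ by $\GL_e(E)$, we may take $u$ close to $1$. It then extends over $\D$, so after moving $\sigma$ we have $\sigma(\xi)=y$.

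\emph{Step 2: an algebraic curve.}
The module $\sigma^*\Omega_{W/P}$ is free. By density of $K[x]$ in $L\langle x\rangle$, it has a basis of differentials of functions $w=(w_i)$ on $W$. So $(x,w)$ is \'etale along $\sigma$. By \eqref{dense}, approximate $w\circ\sigma$ by polynomials $q$ over $K$ with $q(\xi)=w(y)$. The implicit function theorem gives a section $\sigma'$ close to $\sigma$ with $w\circ\sigma'=q$ and $\sigma'(\xi)=y$. The class of $\sigma'^*Y$ is still $\alpha$, since the smooth torsor representing $Y-\alpha$ has a section over $\sigma$, hence over $\sigma'$.

We obtain a connected affine curve $T_1\subset\{w=q(x)\}$ over $K$, \'etale over $P$. It contains the point $y$ and a copy of $\D$, on which $Y$ has class $\alpha$.

\emph{Step 3: trivializing $Y$ at infinity.}
Choose a monic separable polynomial $\Phi$ over $\O(T_1)$ such that $Y$ has a point over any extension of $K(T_1)$ containing a root of $\Phi$. Let $\Phi_0$ be monic of the same degree, with distinct roots in $K$. Choose $u_0\in\O(T_1)$ which vanishes at $y$, has a pole at every point at infinity, and satisfies $|u_0|<1$ on $\D$. For $j\gg0$ put
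\[
\Phi'=\Phi_0+\frac{u_0^j}{1+u_0^j}\,(\Phi-\Phi_0).
\]
This polynomial is close to $\Phi_0$ on $\D$ and equals $\Phi_0$ at $y$. So it has a simple root over $\D$, whose value at $y$ lies in $K$. Let $T$ be the regular projective curve obtained by adjoining this root, and $T^\circ$ the preimage of $T_1$. Both $\D$ and $y$ lift to $T^\circ$. By Krasner's lemma, $Y$ has a point over the henselized function field at each point of $T\setminus T^\circ$. The constant field of $T$ lies in $L$; replacing $K$ by it, we may assume that $T$ is geometrically connected.

For all places $\mathfrak q$ outside a finite set $\mathcal S\ni\fp$, the torsor $Y$ has a point over the residue field of \emph{every} closed point of $T^\circ_{K_{\mathfrak q}}$. Indeed, spread out $T$, $Y$, and \'etale neighbourhoods of the points at infinity which have trivial residue extensions and trivialize $Y$ on their punctures. A point whose reduction is not at infinity is handled by Lang's theorem and Hensel's lemma. Any other point lifts to one of these neighbourhoods.

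\emph{Step 4: a local linear equivalence.}
The class $\alpha$ is trivial over $L'$, so $Y$ has a section over $\D_{L'}$. Approximate it as in Step 2, after replacing $Y|_{T^\circ}$ by an affine vector bundle torsor over it (Jouanolou's trick). This gives a finite, generically \'etale map $\pi':T'\to T_L$ from a regular curve, such that $Y$ has a rational section over $T'$ and $\D_{L'}$ is a component of the preimage of $\D$.

Let $y_\fP$ and $o$ be the points $x=\xi$ and $x=0$ of $\D$. Cover the rigid curve $T_L$ by $\D$ and the complement of the open unit disc in $\D$. The bundle $\O(y_\fP-o)$ is given on the overlap $|x|=1$ by the unit
\[
m_\xi(x)/x=(m_\xi(x)/x^r)\cdot x^{r-1}.
\]
The first factor is a norm from $L'$ by the choice of $\nu$. The second is a norm because $[L':L]$ divides $r-1$. Use a unit with this norm as transition function on the overlap in $\D_{L'}$, and use $1$ on the other components. By rigid GAGA we get a divisor class $D'$ on $T'$ with
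\begin{equation}\label{relation}
y_\fP\sim o+\pi'_*D'.
\end{equation}

\emph{Step 5: approximation.}
Call an effective divisor on $T^\circ_{K_{\mathfrak q}}$ \emph{split} if it is \'etale and $Y$ has a point over each of its residue fields. This is an open condition. Let $\pi:T''\to T$ be a separable cover over $K$ on which $Y$ has a rational section. The push-forward under $\pi$ or $\pi'$ of a general member of a sufficiently ample system is split, and avoids any given finite set.

Fix an ample divisor $Q$ on $T$, and consider $|y+j(\deg\pi)Q|$ for $j\gg0$. For $\mathfrak q\ne\fp$ the divisor $y$ is split, so this system has a split member over $K_{\mathfrak q}$. Over $L$ the divisor $y-y_\fP$ is split. By \eqref{relation}, our system has the class
\[
o+(y-y_\fP)+\pi'_*\bigl(D'+i(\deg\pi)\pi'^*Q\bigr)+\pi_*\bigl((j-i\deg\pi')\pi^*Q\bigr).
\]
Taking $j\gg i\gg0$, we find a member which is the disjoint union of $o$ and a split divisor.

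By weak approximation, choose a member over $K$ close to these local members for all $\mathfrak q\in\mathcal S$. It has an $L$-point $\fP'$ close to $o$. Let $E'$ be the residue field of the closed point containing $\fP'$, and $\xi'$ the value of $x$ there. The fibre of $Y$ at this point has class $\alpha(\xi')$ at $\fP'$. It is trivial at every other place.
\end{proof}

\subsection{A family of curves}

We return to the remaining case of Theorem \ref{main}. Now $K=k(t)$, $L=k((t))$, and $V\subset\P^N_K$ is a smooth curve. It has closed points $b_1,b_2$ of coprime degrees whose closures avoid $v$. In Lemma \ref{fg}, add these points to $\Sigma$.

Scale $f_i$ and $g$ to primitive forms on $\P^N\times\P^1$. We may arrange, for suitable forms $\psi_i^0$ over $k$ with $\psi_i^0(v)\ne0$, that
\begin{equation}\label{dims}
\dim\{f=g=0\}\le1,\qquad\dim\{t=\psi_1^0f_1=\dots=\psi_c^0f_c=0\}\le1 .
\end{equation}
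To do so, choose $f_1,\psi^0_1,\dots,f_c,\psi^0_c,g_1$ in turn. Each new form must avoid vanishing on finitely many subvarieties of dimension at least two, namely the components of the partial intersections already formed, including those with $x_0=0$. None of these lies in the locus where the form is required to vanish. For $f_i$ and $g_1$ of large degree this is a nonempty open condition at finitely many places of $K$, so it is compatible with generality.

Take $a$ from Lemma \ref{uniform}(a) on $\P^N\times\P^1$. Fix the degrees $d_i=\deg f_i+j\deg\psi_i^0$ along $\P^N$, with $j$ so large that $d_i\ge\lambda a\deg g$.

Over $K$, the curve $\{f=0\}$ is smooth except for nodes along $\Gamma$, where one branch is $V$. At a base point $f=g=0$ with $\det\psi\ne0$, the curve \eqref{system} agrees with $\{f=0\}$ modulo the cube of the maximal ideal. So over a dense open set $P$ of the space of pairs $(\psi,\phi)$, blowing up $\Gamma$ gives a family of smooth, geometrically connected projective curves $C_s$. Let $J\to P$ be its Jacobian.

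Since $g$ is geometrically reduced, after shrinking $P$ the locus $g=0$ in this family has two parts. The part $\partial_0$ over the base points is constant. The rest, $\partial_1$, is finite \'etale over $P$ and lies in $\{\det\psi=0\}$.

Choose an admissible $\gamma\in P(K)$ with coefficients in $k[t]$ and $\psi\equiv\operatorname{diag}((\psi_i^0)^j)\pmod t$. Let $\B\subset P_L$ be a small polydisc $\{s\equiv\gamma\bmod t^{\nu_0}\}$, with $\nu_0\ge\mu$, over which $\partial_1$ is constant. Let $\Lambda$ be the group of relative divisors over $\B$ generated by the closed points of $\partial_0$ over $K$ and the components of $\partial_1$ over $\B$. The points $b_1,b_2$ give a divisor of degree one in $\partial_0$.

Call a point of $C_s\otimes L$ \emph{remote} if its image in $\P^N$ does not specialize to $v$. The points of $\partial_1$ are remote. For $s\in\B(L)$, let $\K_s\subset J_s(L)$ be the group of degree zero classes represented by an element of $\Lambda$ plus a divisor supported on remote points.

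\begin{lem}\label{kernel}
\begin{enumerate}[(a)]
\item The union of the $\K_s$ is open in $J(L)$.
\item Let $E/K$ be finite separable, with a place at which the completion is $L$. Suppose that $s\in P(E)$ lies in $\B(L)$ and $J_s(E)\subset\K_s$. Then $B$ has a model with class group $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write the remote part as $D_1-D_2$, with $D_i$ effective, remote and of large degree. The Abel--Jacobi map is smooth at $D_i$, and remoteness is an open condition.

(b) Extend $O$ to the local ring $O_E$ of the place, and let $A'$ be the model given by Proposition \ref{model}. Let $A''$ be the local ring of $A'\otimes_{O_E}k[[t]]$ at its closed point over $v$. It has completion $B$, and $t$ is prime in both $A'$ and $A''$. Restriction gives a homomorphism
\[
\kappa:\Pic(C_s\otimes L)\to\Cl A''[1/t]=\Cl A''\subset\Cl B ,
\]
which kills remote points and maps $\Pic C_s$ onto $\Cl A'$.

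The primes of $A'[1/t]$ containing $g$ correspond to the points of $V\cap\{g=0\}$ over $E$ whose closure contains $v$. At a node they lie on the branch tangent to $V$, since $\theta(x)\equiv x\pmod{g^2}$. So $\kappa$ sends a point of $\partial_0$ coming from $V$ to its class in $\Cl A$, and kills the other points of $\partial_0$. By Lemma \ref{fg}(c), these classes generate $H$. Hence $H\subset\Cl A'$ and $\kappa(\K_s)\subset H$. Finally $\Pic C_s$ is generated by $J_s(E)$ and the divisor of degree one in $\partial_0$, so $\Cl A'\subset H$.
\end{proof}

\subsection{The reciprocity argument}

We use two duality theorems, both valid for $p$-primary parts. Over a local field, $H^1(L,J_s)$ is the dual of the compact group $J_s(L)$ \cite[III.7.8]{Mi}. Over a global function field $E$, if the Tate--Shafarevich group is finite, a finitely supported family of local classes comes from $H^1(E,J_s)$ exactly when it annihilates $J_s(E)$ \cite{GT}.

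\begin{proof}[Proof of Theorem \ref{main}, second part]
The open subgroup $\K_\gamma\subset J_\gamma(L)$ is the common kernel of finitely many classes in $H^1(L,J_\gamma)$. Regard them as one class with values in a power $\Ab$ of $J$. Choose a finite separable extension $L'/L$ that kills it. The class extends to an \'etale neighbourhood of $\gamma$ with residue field $L$, and so, after shrinking $\B$, to a class $\alpha\in H^1(\B,\Ab)$. Shrinking $\B$ further, we may assume:
\begin{enumerate}[(i)]
\item $\alpha$ is trivial over $L'$;
\item $\alpha$ pairs to zero in $\operatorname{Br}\B$ with every degree zero element of $\Lambda$;
\item for $s\in\B(L)$, the annihilator of $\alpha(s)$ in $J_s(L)$ lies in $\K_s$.
\end{enumerate}
Conditions (i) and (ii) hold at $\gamma$, hence over the henselization at $\gamma$. For (iii), the pairing is locally constant on the part of $J(L)$ over $\B(L)$, which is compact. By Lemma \ref{kernel}(a), the set of $s$ violating (iii) is closed, and it misses $\gamma$.

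It suffices to realize $\alpha$ at a triple $(E,\fP,s)$ with $E_\fP=L$. Indeed, the sum of the local invariants of a global Brauer class is zero. So $\alpha(s)$ then annihilates $J_s(E)$, and (iii) and Lemma \ref{kernel}(b) finish the proof.

\emph{Realization over a large constant field.}
Let $\nu$ be attached to $L'/L$ as above. Choose a prime $\ell_0\equiv1\pmod{[L':L]}$ larger than the degree of $\partial_0\cup\partial_1$, and let $k_\infty$ be the $\Z_{\ell_0}$-extension of $k$. Over $k_\infty$, take a general system on $\P^N\times\P^1$ with $(\psi,\phi)\equiv\gamma\pmod{t^{\nu_0+\nu}}$ and of large degree along $\P^1$. By Lemma \ref{uniform}(b), \eqref{dims} and Bertini's theorem, it has the boundary
\[
G=g^a(t\,t_\infty)^{a'},
\]
where $t_\infty$ defines the fibre at infinity. The degree hypothesis of Theorem \ref{lef} holds in both factors.

That theorem gives a point $s_1\equiv\gamma\pmod{t^{\nu_0+\nu}}$ such that, over $k_\infty(t)$, the group $\Pic C_{s_1}$ is generated by the points of $\partial_0\cup\partial_1$. This point is defined over a field $K_r=k_r(t)$, where $r=[k_r:k]$ is a power of $\ell_0$. Write $L_r=k_r((t))$. By the choice of $\ell_0$, no point of $\partial_0$ or $\partial_1$ decomposes under these constant field extensions. Thus the image of $J_{s_1}(K_r)$ in $J_{s_1}(L_r)$ comes from $\Lambda$, and is annihilated by $\alpha(s_1)$ by (ii).

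The corresponding surface over $k_r$ satisfies Tate's conjecture. By theorems of Artin, Tate and Milne, the Tate--Shafarevich group of $J_{s_1}$ is therefore finite (see \cite{Ul}). Global duality shows that $\alpha$ is realized at $s_1$ over $K_r$.

\emph{Descent.}
Apply Proposition \ref{move} over $K_r$, to the pullback of $\alpha$ along the line
\[
x\mapsto\gamma+x\,t^{-\nu}(s_1-\gamma),
\]
with $E=K_r$ and $\xi=t^\nu$. It realizes $\alpha$ at a triple $(E_2,\fP_2,s_2)$ with completion $L_r$ and
\[
s_2\equiv\gamma\pmod{t^{\nu_0+r\nu}}.
\]
Choose a small generator $\xi$ of $E_2/K$ such that the residue of $\xi/t^\nu$ generates $k_r$ over $k$. The congruence allows us to write $s_2=q(\xi)$, where $q$ is a polynomial map over $L$ of degree less than $r$ which sends $\D$ into $\B$. By \eqref{dense} we may replace $q$ by a polynomial map over $K$, of larger degree, which still sends $\D$ into $\B$ and $\xi$ to $s_2$. Since $r\equiv1\pmod{[L':L]}$, Proposition \ref{move} applies over $K$ to $q^*\alpha$. It realizes $\alpha$ at a triple with completion $L$, as required.
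\end{proof}

\end{document}
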